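# The Sharp Basin of Attraction and Sample Complexity of the EM Algorithm on Gaussian Mixture Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the EM algorithm on mixtures of $M$ isotropic Gaussians in $\mathbb R^d$ with known weights, the smallest of which is $\kappa$. We show that the worst-case radius of the basin of attraction is half the separation minus $\sqrt{2\log(1/\kappa)}$, up to an additive error that vanishes as $\kappa\to0$. The lower bound disproves a conjecture of Segol and Nadler. For equal weights, we show that uniform contraction sets in at separation $\sqrt{8\log M}$. Finally, under separation of order $\sqrt{\log(1/\kappa)}$, EM without sample splitting converges from the same basin given $O((d+\log M)/\kappa)$ samples. Its error is within a constant factor of the error obtained from labeled data.

## 1 Introduction

The EM algorithm [4] is the standard method for fitting a mixture model by maximum likelihood. It never decreases the likelihood, but with three or more Gaussian components it can be trapped far from the truth [6]. Guarantees for it are therefore local. They specify how far apart the centers must be, how close to them the algorithm must start, and how many samples it needs.

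Zhao, Li and Sun [15] gave such a guarantee for an arbitrary number of components. Later work improved all three requirements but left two questions open. First, does EM converge whenever each initial center is within half the separation of its target? The experiments of [15] suggested that it does, and Segol and Nadler [10] conjectured this under logarithmic separation. Second, does standard EM, which reuses its data at every iteration, work at the optimal sample size? We answer the first question in the negative and determine by how much the radius must be reduced. We answer the second in the affirmative.

After a review of related work, Section 2 fixes the model and Section 3 states the results. Section 4 contains the proofs, with technical lemmas proved in two appendices. Section 5 compares the results with earlier ones.

### 1.1 Related work

Balakrishnan, Wainwright and Yu [1] introduced the approach of analyzing EM through its population version. The global behavior for two balanced components is described in [3, 12]. For $M$ components, Yan, Yin and Sarkar [13] (for gradient EM) and Zhao, Li and Sun [15] proved local convergence under separation of order $\sqrt{\min\{M,d\}}$, up to logarithmic factors.

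Regev and Vijayaraghavan [9] showed that separation of order $\sqrt{\log M}$ is needed for polynomial sample complexity. Kwon and Caramanis [7] proved that EM converges under separation of this order, from within one sixteenth of the separation. They obtained nearly optimal rates for a variant that draws fresh samples at each iteration. Segol and Nadler [10] enlarged the initial radius to any fraction of the separation below one half. Theirs is the closest work to ours. Bing, Kong and Li [2] allow unknown weights and covariance, and obtain the optimal error up to a logarithm without splitting, at a larger sample size. Global convergence of overparameterized gradient EM is a different problem, studied in [14, 16].

Our proofs use several ideas from this literature. Differentiating the weights along a segment comes from [13, 15]. Treating large and small errors separately comes from [7], and reducing a pair of components to one dimension comes from [10]. The trap in our counterexample is of the kind found in [6]; what is new is that EM enters it from the conjectured basin. Tracking a misassignment loss and comparing the iterates with the labeled means follows work on Lloyd's algorithm [5, 8] and on EM [2]. The last of these also uses a leave-one-out argument and proves contraction of the sample update directly.

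## 2 The EM algorithm on Gaussian mixture models

Let $M\ge2$. An observation is $X=\mu_y^*+z$, where the label $y$ equals $i$ with known probability $\pi_i>0$, and $z\sim N(0,I_d)$ is independent of $y$. For candidate centers $\mu=(\mu_1,\dots,\mu_M)$, define
$$
w_i(x;\mu)=\frac{\pi_i e^{-\|x-\mu_i\|^2/2}}{\sum_k\pi_k e^{-\|x-\mu_k\|^2/2}} .
$$
Given independent observations $X_1,\dots,X_n$, the population and sample EM updates are
$$
T_i(\mu)=\frac{\mathbb E[w_i(X;\mu)X]}{\mathbb E\,w_i(X;\mu)},\qquad
\hat T_i(\mu)=\frac{\sum_\ell w_i(X_\ell;\mu)X_\ell}{\sum_\ell w_i(X_\ell;\mu)} .
$$
Since $w_i(X;\mu^*)=\mathbb P(y=i\mid X)$, we have $T(\mu^*)=\mu^*$.

**Notation.** Put $R_{ij}=\|\mu_i^*-\mu_j^*\|$, $R_i=\min_{j\ne i}R_{ij}$, $R_{\min}=\min_iR_i$ and $R_{\max}=\max_{i,j}R_{ij}$. Put $\kappa=\min_i\pi_i$ and $\Lambda=\log(1/\kappa)$, so that $\Lambda\ge\log M$. The error of $\mu$ is $\operatorname{err}(\mu)=\max_i\|\mu_i-\mu_i^*\|$. For a *margin* $\delta>0$, let
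$$
\mathcal U_\delta=\{\mu:\|\mu_i-\mu_i^*\|\le \tfrac12R_i-\delta\ \text{ for all } i\},\qquad \gamma=\kappa^{-1}e^{-\delta^2/2}.
$$
This set is nonempty exactly when $R_{\min}\ge2\delta$. We write $\mathbb E_j$ for expectation given $y=j$, and $\bar\Phi$ for the standard normal upper tail. We write $\operatorname{dir}(x)=x/\|x\|$, with $\operatorname{dir}(0)$ a fixed unit vector.

## 3 Statement of the main results

We begin with the population algorithm. A single condition on the margin governs both the separation and the initialization.

**Theorem 1.** *Suppose that $\delta\ge1$ and*
$$
\zeta:=\frac{150\,\delta^2}{\kappa}\,e^{-\delta^2/2}<1 .
$$
*For every $\mu^0\in\mathcal U_\delta$, the iterates $\mu^{t+1}=T(\mu^t)$ satisfy $\operatorname{err}(\mu^{t+1})\le\zeta\operatorname{err}(\mu^t)$ for all $t\ge0$. In particular, this holds with $\zeta\le\frac12$ whenever*
$$
\delta^2\ge2\Lambda+2\log(1+\Lambda)+18. \tag{1}
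$$

The required margin does not depend on the dimension or on the distances between the centers. The next theorem shows that it cannot be reduced substantially, however large the separation is.

**Theorem 2.** *Consider either of the following settings.*

*(a) $M=4$, $d=2$, the weights are $(\kappa,\kappa,\frac12-\kappa,\frac12-\kappa)$, and $\delta>0$ satisfies $\bar\Phi(\delta)\ge400\kappa$.*

*(b) $M$ is even and sufficiently large, $d=M-2$, the weights are equal, and $\delta=0.4\sqrt{\log M}$.*

*For every sufficiently large $R$, there are centers with $R_1=\dots=R_M=R$ and a point $\mu^0\in\mathcal U_\delta$ whose population iterates satisfy*
$$
\min_i\|\mu_i^t-\mu_1^*\|\ge0.49R\qquad\text{for all }t\ge1 .
$$

In these examples EM never finds the first component, under any relabeling. The conjecture in [10, Section 3.1] asserts convergence whenever $R_{\min}\ge C\sqrt{\log(M/\kappa)}$ and $\|\mu_i^0-\mu_i^*\|<R_i/2$ for all $i$. By Theorem 2 it is false for every $C$, even for equal weights.

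Let $\delta_*(\kappa)$ be the infimum of the margins $\delta$ such that population EM converges to $\mu^*$ from all of $\mathcal U_\delta$, for every mixture with smallest weight $\kappa$. Theorems 1 and 2(a) give, as $\kappa\to0$,
$$
2\Lambda-\log\Lambda-O(1)\le\delta_*(\kappa)^2\le2\Lambda+2\log\Lambda+O(1).
$$
Hence
$$
\delta_*(\kappa)=\sqrt{2\log(1/\kappa)}+o(1).
$$

For equal weights and $R_{\min}^2\ge(8+\epsilon)\log M$, Theorem 1 gives a contraction factor that tends to zero as $M\to\infty$, on a ball whose radius is of order at least $\sqrt{\log M}$. The constant $8$ is also sharp.

**Proposition 3.** *Fix $\epsilon\in(0,8)$. There are equally weighted mixtures with $R_{\min}^2=(8-\epsilon)\log M$ for which*
$$
\limsup_{\mu\to\mu^*}\frac{\operatorname{err}(T(\mu))}{\operatorname{err}(\mu)}\ge1-o(1)\qquad\text{as }M\to\infty .
$$

We now turn to the sample algorithm, which uses the same $n$ observations in every iteration.

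**Theorem 4.** *There are universal constants $C_0,C_1,c>0$ with the following property. Let $\eta\in(0,1)$ and $D=d+\log(M/\eta)$. Suppose that*
$$
R_{\min}^2\ge C_0\Lambda,\qquad \delta^2\ge2\Lambda+C_0,\qquad n\kappa\ge C_0D,
$$
*and let $\mu^0\in\mathcal U_\delta$ be deterministic. Then $\rho:=C_1\big(\frac{D}{n\kappa}+e^{-cR_{\min}^2}\big)\le\frac12$. With probability at least $1-\eta$, the iterates $\mu^{t+1}=\hat T(\mu^t)$ converge to a fixed point $\hat\mu$, and for all $i$ and all $t\ge2$,*
$$
\|\mu_i^t-\hat\mu_i\|\le\rho^{\,t-1},\qquad
\|\hat\mu_i-\mu_i^*\|\le C_1\sqrt{\frac{D}{n\pi_i}} .
$$

The margin has the sharp leading term $\sqrt{2\Lambda}$. The error has the same order as that of the within-class averages computed from the true labels. The sample size has the order those averages need in order to have bounded error. No factor of $\log n$ or $R_{\max}$ appears.

## 4 Proofs of the main results

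### 4.1 Proof of Theorem 1

The sharp exponent comes from the following change of measure, proved in Appendix A.

**Lemma 5.** *Let $\mu$ be arbitrary, let $i\ne k$, and suppose that $0<b\le\frac12(\|\mu_i-\mu_j^*\|-\|\mu_k-\mu_j^*\|)$. Put $L=\|\mu_i-\mu_k\|$ and $f=\operatorname{dir}(\mu_i-\mu_k)$. Then $L\ge2b$,*
$$
w_i(\mu_j^*+z;\mu)\le\frac{\pi_i}{\pi_k}e^{L(\langle z,f\rangle-b)}, \tag{2}
$$
*and for every measurable $F\ge0$,*
$$
\mathbb E_j[w_i(X;\mu)F(z)]\le\max\{1,\pi_i/\pi_k\}\,e^{-b^2/2}\,\mathbb EF(z+bf).
$$

Fix $\mu\in\mathcal U_\delta$ and let $a=\operatorname{err}(\mu)$. For $i\ne j$, set
$$
b_{ij}=\tfrac12\big(R_{ij}-\|\mu_i-\mu_i^*\|-\|\mu_j-\mu_j^*\|\big).
$$
The definition of $\mathcal U_\delta$ and the inequalities $R_i,R_j\le R_{ij}$ give
$$
b_{ij}\ge\delta,\qquad R_{ij}\le2b_{ij}+2a,\qquad R_{ij}\le R_i+4(b_{ij}-\delta). \tag{3}
$$
Let $\nu$ be any point on the segment from $\mu^*$ to $\mu$. Apply Lemma 5 at $\nu$ with $k=j$ and $b=b_{ij}$, and use $\max\{\pi_i,\pi_j\}\le\pi_i\pi_j/\kappa$. For some unit vector $f$,
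$$
\pi_j\mathbb E_j[w_i(X;\nu)F(z)]\le\frac{\pi_i\pi_j}{\kappa}e^{-b_{ij}^2/2}\,\mathbb EF(z+b_{ij}f). \tag{4}
$$
We use this to bound both parts of the fraction
$$
T_i(\mu)-\mu_i^*=\frac{\mathbb E[w_i(X;\mu)(X-\mu_i^*)]}{\mathbb E\,w_i(X;\mu)}.
$$

**Step 1 (the numerator).** The following bound is proved in Appendix A.

**Lemma 6.** *If $\delta^2\ge2\Lambda+6$ and $\mu\in\mathcal U_\delta$, then*
$$
\|\mathbb E[w_i(X;\mu)(X-\mu_i^*)]\|\le\pi_i\gamma\,\min\{2.5R_i,\ 81\delta^2\operatorname{err}(\mu)\}.
$$

**Step 2 (the denominator).** By (4) with $F=1$, each of the sums $\sum_{j\ne i}\pi_j\mathbb E_jw_i$ and $\sum_{j\ne i}\pi_i\mathbb E_iw_j$ is at most $\gamma\pi_i$. Therefore
$$
\mathbb E\,w_i(X;\mu)\ge(1-\gamma)\pi_i,\qquad \mathbb E\,|w_i(X;\mu)-1\{y=i\}|\le2\gamma\pi_i. \tag{5}
$$

**Step 3 (iteration).** If $\delta^2\ge2\Lambda+6$, then $\gamma\le e^{-3}$. Steps 1 and 2 then give, for $\mu\in\mathcal U_\delta$,
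$$
\operatorname{err}(T(\mu))\le90\delta^2\gamma\operatorname{err}(\mu),\qquad\|T_i(\mu)-\mu_i^*\|\le3\gamma R_i. \tag{6}
$$
Under the hypothesis of the theorem, $\gamma<1/(150\delta^2)$, so $\delta^2>2\Lambda+10$. Put $\delta'=\delta-1/(2\delta)$. Then $\delta'^2\ge\delta^2-1$, so (6) applies on $\mathcal U_{\delta'}$ with $\gamma'\le1.65\gamma$ in place of $\gamma$. The resulting contraction factor is at most $\zeta$.

Since $R_i\ge2\delta$,
$$
\tfrac12R_i-3\gamma'R_i\ge\delta-10\gamma\delta\ge\delta' .
$$
Thus $T$ maps $\mathcal U_{\delta'}$ into itself. This set contains $\mathcal U_\delta$, so the first claim follows.

At equality in (1), we have $\delta^2\le18(1+\Lambda)$, and so $\zeta\le2700e^{-9}<\frac12$. Since $\zeta$ decreases in $\delta$ beyond that point, the second claim follows. ∎

### 4.2 Proof of Theorem 2

In the first iteration, estimate 1 is dragged toward component 3, and estimate 2 moves slightly toward component 1. From then on, estimate 2 covers components 1 and 2, while estimates 1 and 3 share component 3.

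Write $q_{ij}=\mathbb E_jw_i(X;\mu)$ and $m_{ij}=\mathbb E_j[w_i(X;\mu)z]$, so that
$$
T_i(\mu)=\frac{\sum_j\pi_j(q_{ij}\mu_j^*+m_{ij})}{\sum_j\pi_jq_{ij}}. \tag{7}
$$
We need two estimates, proved in Appendix A.

**Lemma 7.** *For every $\mu$ and all $i,j$,*
$$
q_{ij}\ge\pi_ie^{-\|\mu_i-\mu_j^*\|^2/4},\qquad\|m_{ij}\|\le\min\Big\{\sqrt{q_{ij}},\ q_{ij}\sqrt{2\log(1/q_{ij})}\Big\}.
$$

**Step 1 (the construction).** Let $K=(M-4)/2$, so that $K=0$ in case (a). We take $\mu_j^*=Rx_j$, where
$$
x_1=(0,0),\quad x_2=(1,0),\quad x_3=(-1,0),\quad x_4=(\tfrac12,\tfrac{\sqrt3}2).
$$
The other $2K$ points are *satellites*. Of these, $K$ have the form $x_k=x_1+f_k$ and $K$ have the form $x_k=x_2+f_k$. The $2K$ vectors $f_k$ are orthonormal and orthogonal to the plane of $x_1,\dots,x_4$. Then $R_i=R$ for all $i$.

For independent standard normals $g_0,\dots,g_K$, let
$$
q=\mathbb P(g_k<g_0+2\delta\text{ for all }1\le k\le K).
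$$
In both cases $\pi_1=\pi_2$, $\pi_3=\pi_4$, and
$$
\pi_3\bar\Phi(\delta)\ge150\,\pi_1q. \tag{8}
$$
In case (a), this follows from $q=1$ and $\kappa\le1/800$. In case (b),
$$
q\le\bar\Phi(1.2\delta)+\exp(-K\bar\Phi(3.2\delta)),\qquad K\bar\Phi(3.2\delta)=M^{0.1808+o(1)},
$$
so $q=o(\bar\Phi(\delta))$. In case (b) we also take $M$ large enough that $K\ge150$.

By (8), there is $\delta'\ge\delta$, independent of $R$, with $\pi_4\bar\Phi(\frac{\delta+\delta'}2)=\pi_2q/2$. Put $u=x_3-x_1$, $v=x_4-x_2$ and $s=R/2-\delta$. The initial point is
$$
\mu_1^0=\mu_1^*+su,\quad\mu_3^0=\mu_3^*+su,\quad\mu_2^0=\mu_2^*+sv,\quad\mu_4^0=\mu_4^*+(\tfrac R2-\delta')v,
$$
with $\mu_k^0=\mu_k^*-sf_k$ for the satellites. It lies in $\mathcal U_\delta$ when $R\ge2\delta'$. From now on $R\to\infty$ with everything else fixed.

**Step 2 (the first iteration).** Each distance $\|\mu_k^0-\mu_j^*\|$ is either $R/2+O(1)$ or at least $\sqrt3R/2-O(1)$. In the first case, $\mu_k^0-\mu_j^*=(R/2+c_k)u_k$ for a constant $c_k$ and a unit vector $u_k$, and
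$$
\tfrac12\|z\|^2-\tfrac12\|\mu_j^*+z-\mu_k^0\|^2=-\tfrac{R^2}8+\tfrac R2(\langle z,u_k\rangle-c_k)+O(1).
$$
So for almost every $z$, the weights at $\mu_j^*+z$ concentrate on the index, among those of the first kind, that maximizes $\langle z,u_k\rangle-c_k$. By dominated convergence, the $q_{ij}$ have the following limits.

- Components 1 and 2 each give a share $q$ to their own estimate. The rest is divided equally among the estimates of their satellites.
- Component 3 gives $\bar\Phi(\delta)$ to estimate 1 and the rest to estimate 3.
- Component 4 gives $\bar\Phi(\frac{\delta+\delta'}2)$ to estimate 2 and the rest to estimate 4.
- Each satellite gives everything to its own estimate.

Since $\|m_{ij}\|\le1$, formula (7) shows that each $\mu_i^1/R$ converges. By (8), the limit for $i=1$ is within $1/151$ of $x_3$. By the choice of $\delta'$, the limit for $i=2$ is $P=(2x_2+x_4)/3$. The limit for each $i\ge3$ is within $1/151$ of $x_i$.

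**Step 3 (the trap).** Put $r=1/150$ and $Q=(x_1+x_2)/2$. Let $h(1)=3$, and $h(i)=i$ for $i\ge3$. Let $\mathcal T$ be the set of $\mu$ such that

- $\mu_i/R$ is within $r$ of $x_{h(i)}$ for every $i\ne2$, and
- $\mu_2/R$ is within $r$ of $P$ or of $Q$.

By Step 2, $\mu^1\in\mathcal T$ for large $R$. Every estimate in $\mathcal T$ is at distance at least $(\frac12-r)R>0.49R$ from $\mu_1^*$. It remains to show that $T(\mathcal T)\subset\mathcal T$.

Say that estimate $i\neq2$ *serves* component $h(i)$, and that estimate 2 serves components 1 and 2. Let $\mu\in\mathcal T$. For $j\in\{1,2\}$, the server is within $(\sqrt7/3+r)R$ of $\mu_j^*$, and all other estimates are at distance at least $(1-r)R$. For $j\ge3$, the servers are within $rR$, and all other estimates are at distance at least $(\frac23-r)R$. In both cases the gap exceeds $R/10$. Lemma 5 with $b=R/20$ gives
$$
q_{ij}\le\kappa^{-1}e^{-R^2/800}\quad\text{whenever $i$ does not serve $j$.}
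$$
In particular $q_{21},q_{22}\to1$ and $q_{2j}\to0$ for $j\ge3$. Hence $T_2(\mu)/R\to Q$ uniformly on $\mathcal T$.

For $i\ne2$, Lemma 7 gives $q_{i,h(i)}\ge\kappa e^{-r^2R^2/4}$. By (7) and both bounds on $\|m_{ij}\|$,
$$
\|T_i(\mu)-\mu_{h(i)}^*\|\le\sqrt{2\Lambda+r^2R^2/2}+O\big(Re^{-R^2/1600+r^2R^2/4}\big).
$$
Since $r^2/4=1/90000$, the right side is less than $rR$ for large $R$. ∎

### 4.3 Proof of Proposition 3

Take $d=M$ and $R^2=(8-\epsilon)\log M$. Let $\mu_1^*=0$ and $\mu_k^*=Re_k$ for $k\ge2$, where $e_1,\dots,e_M$ is the standard basis. Let $\mu(s)$ be $\mu^*$ with its first center replaced by $se_1$.

At $s=0$ the weights do not depend on the coordinate $\langle X,e_1\rangle$. That coordinate is standard normal and independent of the others. Therefore, with $w_1=w_1(X;\mu^*)$,
$$
\frac{d}{ds}\langle T_1(\mu(s)),e_1\rangle\Big|_{s=0}=\frac{\mathbb E[w_1(1-w_1)\langle X,e_1\rangle^2]}{\pi_1}=1-\mathbb E_1w_1 .
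$$
Given $y=1$, we have $w_1\le\exp\big(R(R/2-\max_{k\ge2}\langle z,e_k\rangle)\big)$. The maximum is $(1+o(1))\sqrt{2\log M}$ in probability, while $R/2=\sqrt{(2-\epsilon/4)\log M}$. Hence $\mathbb E_1w_1\to0$. ∎

### 4.4 Proof of Theorem 4

We do not compare $\hat T$ with $T$ uniformly over the basin. Instead we show that two iterations bring EM into a small ellipsoid around the labeled means, on which $\hat T$ is a contraction.

Write $X_\ell=\mu_{y_\ell}^*+z_\ell$. Let $n_i$ be the number of observations with label $i$, and let $\bar X_i$ be their average. Put
$$
R=R_{\min},\qquad N=n\kappa,\qquad\theta=\varepsilon R^2,\qquad H=D+ne^{-\theta}.
$$
Here $\varepsilon\in(0,0.1]$ is a universal constant fixed in Appendix B, and $C_0$ is chosen after $\varepsilon$. The letter $C$ denotes universal constants that depend on neither. Since $\Lambda\ge\log2$, a large $C_0$ ensures $\theta\ge3\Lambda$. It also makes $\gamma$, $1/R$ and $H/N=D/N+e^{-\theta}/\kappa$ as small as we wish.

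We use two norms,
$$
\|\Delta\|_R^2=\sum_i\frac{\|\Delta_i\|^2}{R_i^2},\qquad\|\Delta\|_\pi^2=\sum_in\pi_i\|\Delta_i\|^2,
$$
which satisfy $\|\Delta\|_R\le\|\Delta\|_\pi/(R\sqrt N)$. Let $\mathcal B(\nu)=\{\mu:\|\mu-\nu\|_R\le1/20\}$. With $w_{\ell i}=w_i(X_\ell;\mu)$ and $R_{ii}=0$, define the misassignment loss
$$
\mathcal L(\mu)=\sum_\ell\sum_iw_{\ell i}R_{iy_\ell}^2 .
$$
The probabilistic part of the argument is the next lemma, proved in Appendix B.

**Lemma 8.** *With probability at least $1-\eta$, the following hold.*

*(a) For every $i$, we have $n_i\ge n\pi_i/2$, and both $\sum_{\ell:y_\ell=i}z_\ell$ and $\sum_\ell w_i(X_\ell;\mu^*)(X_\ell-\mu_i^*)$ have norm at most $C\sqrt{n\pi_iD}$.*

*(b) For all $v\in[0,1]^n$ and all unit vectors $u$, we have $\sum_\ell v_\ell\langle z_\ell,u\rangle^2\le C(H+\theta\sum_\ell v_\ell)$.*

*(c) Every $\mu\in\mathcal B(\bar X)\cup\mathcal B(\mu^1)$ satisfies $\mathcal L(\mu)\le CH$ and $\|\mu_i-\mu_i^*\|\le R_i/10$ for all $i$.*

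We work on this event. Let $\mu\in\mathcal B(\bar X)\cup\mathcal B(\mu^1)$, and put $v_{\ell i}=|w_{\ell i}-1\{y_\ell=i\}|$ and $W_i=\sum_\ell w_{\ell i}$.

**Step 1 (moments of the misassigned mass).** By (a) and (c),
$$
\sum_{\ell,i}v_{\ell i}\le\frac{2\mathcal L(\mu)}{R^2}\le\frac{CH}{R^2},\qquad W_i\ge\frac{n\pi_i}4. \tag{9}
$$
Let $x$ be any point with $\|x-\mu_i^*\|\le R_i$. If $y_\ell\ne i$, then $\|\mu_{y_\ell}^*-x\|\le2R_{iy_\ell}$. If $y_\ell=i$, then $v_{\ell i}\|\mu_i^*-x\|^2\le\sum_kw_{\ell k}R_{ki}^2$. Hence $\sum_\ell v_{\ell i}\|\mu_{y_\ell}^*-x\|^2\le4\mathcal L(\mu)$. Together with (b), (9) and $\theta\le R^2$, this gives
$$
\sum_\ell v_{\ell i}\langle X_\ell-x,u\rangle^2\le CH\|u\|^2\qquad\text{for all }u\in\mathbb R^d. \tag{10}
$$

**Step 2 (entering the ellipsoid).** We have
$$
W_i(\hat T_i(\mu)-\bar X_i)=\sum_\ell(w_{\ell i}-1\{y_\ell=i\})(X_\ell-\bar X_i).
$$
By Cauchy–Schwarz and (10), the squared norm of this vector is at most $CH\sum_\ell v_{\ell i}$. Summing over $i$ and using (9) gives
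$$
\|\hat T(\mu)-\bar X\|_\pi\le\frac{CH}{R\sqrt N}. \tag{11}
$$
So $\|\hat T(\mu)-\bar X\|_R\le CH/(NR^2)\le1/20$. Thus $\mu^2\in\mathcal B(\bar X)$, and $\hat T$ maps $\mathcal B(\bar X)$ into itself.

**Step 3 (contraction).** Let $\mu\in\mathcal B(\bar X)$, and let $J_i$ be the derivative of $\hat T_i$ at $\mu$ in a direction $\Delta$. For vectors $u_1,\dots,u_M$, put
$$
s_{\ell i}=\langle X_\ell-\mu_i,\Delta_i\rangle,\qquad s'_{\ell i}=\langle X_\ell-\hat T_i(\mu),u_i\rangle .
$$
The derivative of $w_{\ell i}$ is $w_{\ell i}(s_{\ell i}-\sum_kw_{\ell k}s_{\ell k})$. Hence
$$
\sum_iW_i\langle J_i,u_i\rangle=\sum_\ell\operatorname{Cov}_\ell(s_\ell,s'_\ell),
$$
where $\operatorname{Cov}_\ell$ is the covariance under the probability vector $(w_{\ell i})_i$. Moreover,
$$
\operatorname{Var}_\ell(s_\ell)\le\sum_{i\ne y_\ell}w_{\ell i}(s_{\ell i}-s_{\ell y_\ell})^2\le2\sum_iv_{\ell i}s_{\ell i}^2,
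$$
and likewise for $s'_\ell$. Apply Cauchy–Schwarz, and then (10) with $x=\mu_i$ and with $x=\hat T_i(\mu)$. Choosing $u_i=W_iJ_i$ yields
$$
\sum_iW_i^2\|J_i\|^2\le CH^2\sum_i\|\Delta_i\|^2 .
$$
By (9), this implies $\|J\|_\pi\le\rho_0\|\Delta\|_\pi$ with $\rho_0=CH/N$.

Take $c=\varepsilon/2$, so that $e^{-\theta}/\kappa\le e^{-cR^2}$. Choosing $C_1$ and then $C_0$ large gives $\rho_0\le\rho\le\frac12$. The set $\mathcal B(\bar X)$ is closed and convex, so $\hat T$ is a contraction on it and has a unique fixed point $\hat\mu$ there. Both $\mu^2$ and $\hat\mu$ satisfy the bound (11). For $t\ge2$, it follows that
$$
\|\mu_i^t-\hat\mu_i\|\le N^{-1/2}\rho_0^{\,t-2}\|\mu^2-\hat\mu\|_\pi\le\rho_0^{\,t-2}\,\frac{CH}N\le\rho^{\,t-1}.
$$

**Step 4 (statistical error).** By (a), $\|\bar X_i-\mu_i^*\|\le C\sqrt{D/(n\pi_i)}$.

Suppose first that $ne^{-\theta}\le D$. Then $H\le2D$, and (11) gives $\|\hat\mu-\bar X\|_\pi\le CD/\sqrt N\le C\sqrt D$. The error bound follows.

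Otherwise, $D/N\le H/N\le2e^{-\theta}/\kappa\le2\kappa^2$. Then
$$
\|\bar X-\mu^*\|_R\le\frac CR\sqrt{\frac{MD}N}\le\frac1{20},
$$
so $\mu^*\in\mathcal B(\bar X)$. By (a) and (9), $\|\hat T_i(\mu^*)-\mu_i^*\|\le C\sqrt{D/(n\pi_i)}$ for every $i$. The contraction property gives
$$
\|\hat\mu-\mu^*\|_\pi\le2\|\hat T(\mu^*)-\mu^*\|_\pi\le C\sqrt{MD}.
$$
Since $\rho_0\le C\kappa^2$, a second application gives
$$
\|\hat\mu-\hat T(\mu^*)\|_\pi\le\rho_0\|\hat\mu-\mu^*\|_\pi\le C\sqrt D .
$$
The error bound follows from the triangle inequality. ∎

## 5 Summary and discussion

**Contraction radius.** The contraction radius in [15] is $\frac12R_{\min}$ minus a margin of at least $8\sqrt{\min\{d,2M\}}\log(4/\kappa)$. Theorem 3.1 of [10] allows $\|\mu_i^0-\mu_i^*\|\le\lambda R_i$ for $\lambda<\frac12$. In terms of $\delta=(\frac12-\lambda)R_{\min}$, its separation condition requires at least
$$
\delta^2\ge8(1+2\lambda)^2\log\frac{112\,(M-1)R_{\min}^2}{\kappa\,\delta^2}.
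$$
Each of these hypotheses implies (1), so Theorem 1 covers the range of both results. It removes the dependence on $R_{\min}$ from the margin, and Theorem 2 shows that its leading constant is optimal.

**Minimum separation.** For equal weights and small $\lambda$, the results of [7] and [10] require $R_{\min}$ to be at least $64\sqrt{\log M}$ and about $8\sqrt{\log M}$, respectively. Theorem 1 requires about $\sqrt{8\log M}$. Proposition 3 shows that no smaller constant gives a contraction factor bounded away from one. It does not exclude slow convergence below this threshold.

**Minimum sample size.** For equal weights, the guarantees compare as follows. Logarithmic factors are omitted except in the last row.

| | Splitting | Sample size | Error |
|---|---|---|---|
| Zhao, Li and Sun [15] | no | $M^3dR_{\max}^2/R_{\min}^2$ | $R_{\max}\sqrt{M^3d/n}$ |
| Kwon and Caramanis [7] | yes | $Md$ | $\sqrt{Md/n}$ |
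| Segol and Nadler [10] | no | at least $M^2d$ | $\sqrt{M^3d/n}$ |
| Bing, Kong and Li [2] | no | at least $M^2d$ | $\sqrt{Md/n}$ |
| Theorem 4 | no | $MD$ | $\sqrt{MD/n}$ |

**Scope.** Like [10, 15], we assume known weights and covariance, whereas [2, 7] also estimate them. In Theorem 4 the initial point may be computed from an independent sample, but not from the same one. The uniform convergence arguments of [10, 15] do not have this restriction. We have not optimized the separation constant in Theorem 4, and we do not claim that $\hat\mu$ is the global maximizer of the likelihood. For equal weights and large even $M$, our results place the optimal margin between $0.4\sqrt{\log M}$ and $(\sqrt2+o(1))\sqrt{\log M}$. The exact constant in that subclass remains open.

## Appendix A. Population lemmas

### A.1 Proof of Lemma 5

Let $p=\|\mu_i-\mu_j^*\|$ and $p'=\|\mu_k-\mu_j^*\|$. The triangle inequality gives $2b\le p-p'\le L\le p+p'$. Hence $(p^2-p'^2)/2\ge Lb$. At the point $\mu_j^*+z$,
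$$
\frac{w_i}{w_k}=\frac{\pi_i}{\pi_k}\exp\Big(L\langle z,f\rangle-\frac{p^2-p'^2}2\Big)\le\frac{\pi_i}{\pi_k}e^{L(\langle z,f\rangle-b)} .
$$
This proves (2). Since $0<b/L\le1$,
$$
w_i\le\min\{1,w_i/w_k\}\le(w_i/w_k)^{b/L}\le\max\{1,\pi_i/\pi_k\}\,e^{b\langle z,f\rangle-b^2}.
$$
The last claim follows from the identity $\mathbb E[e^{b\langle z,f\rangle-b^2/2}F(z)]=\mathbb EF(z+bf)$. ∎

### A.2 Proof of Lemma 6

Fix a unit vector $u$ and let $G=\mathbb E[w_i(X;\mu)\langle X-\mu_i^*,u\rangle]$. Note that $\delta\ge2$.

**A direct bound.** Since $\mathbb E_i\langle z,u\rangle=0$,
$$
G=\sum_{j\ne i}\pi_j\mathbb E_j[w_i\langle X-\mu_i^*,u\rangle]-\sum_{j\ne i}\pi_i\mathbb E_i[w_j\langle z,u\rangle].
$$
Applying (4) to both sums gives
$$
|G|\le\sum_{j\ne i}\frac{\pi_i\pi_j}\kappa e^{-b_{ij}^2/2}(R_{ij}+2b_{ij}+2).
$$
Insert either upper bound on $R_{ij}$ from (3). In both cases the summand decreases in $b_{ij}$ on $[\delta,\infty)$. Hence
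$$
|G|\le\pi_i\gamma\min\{R_i+2\delta+2,\ 4\delta+2+2a\}.
$$
As $R_i\ge2\delta\ge4$, this gives the bound $2.5\pi_i\gamma R_i$. It also gives the bound $81\pi_i\gamma\delta^2a$ when $a\ge1$.

**Small errors.** Suppose that $a<1$. Put $\Delta=\mu-\mu^*$ and $\nu=\mu^*+t\Delta$. Because $G$ vanishes at $\mu^*$, it suffices to show, for each $t\in[0,1]$, that
$$
\mathbb E\big[|\dot w_i|\,|\langle X-\mu_i^*,u\rangle|\big]\le81\pi_i\gamma\delta^2a. \tag{12}
$$
Here the weights are evaluated at $\nu$, and their derivative in $t$ is
$$
\dot w_i=\sum_{k\ne i}w_iw_k(s_i-s_k),\qquad s_k=\langle X-\nu_k,\Delta_k\rangle .
$$

Condition on $y=j$, and let $p_k=\|\nu_k-\mu_j^*\|$. Let $\xi=\xi(z)$ be the maximum of $|\langle z,f\rangle|$ as $f$ ranges over the $2M+1$ unit vectors $u$, $\operatorname{dir}(\Delta_k)$ and $\operatorname{dir}(\nu_k-\mu_j^*)$. Then $|s_k|\le a(\xi+p_k)$, and $\xi(z+bf)\le\xi(z)+b$ for every unit vector $f$. Integrating the union bound $\mathbb P(\xi^2>s)\le(4M+2)e^{-s/2}$ gives
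$$
\mathbb E\xi^2\le2\log(4M+2)+2\le2\Lambda+6\le\delta^2 .
$$

We next bound $\bar p=\sum_kw_kp_k$. Write $w_k=\pi_ke^{h_k}/Z$, where $h_k=\langle z,\nu_k-\mu_j^*\rangle-p_k^2/2$. By Jensen's inequality and the nonnegativity of relative entropy,
$$
\xi\bar p-\tfrac12\bar p^2\ge\sum_kw_kh_k\ge\log Z\ge h_j-\Lambda\ge-\xi p_j-\tfrac12p_j^2-\Lambda .
$$
Thus $(\bar p-\xi)^2\le(\xi+p_j)^2+2\Lambda$. Since $p_j\le1$, we get $\bar p\le2\xi+1+\delta$.

Suppose that $j\ne i$, and write $b=b_{ij}\ge\delta\ge2$. By (3), $R_{ij}\le2b+2$ and $p_i\le2b+3$. Therefore
$$
|\dot w_i|\le aw_i(2\xi+p_i+\bar p)\le aw_i(4\xi+5b),\qquad|\langle X-\mu_i^*,u\rangle|\le\xi+3b .
$$
By (4), component $j$ contributes to (12) at most
$$
a\frac{\pi_i\pi_j}\kappa e^{-b^2/2}\,\mathbb E[(4\xi+9b)(\xi+4b)]\le65\,a\frac{\pi_i\pi_j}\kappa b^2e^{-b^2/2}.
$$

Suppose that $j=i$. Then $p_i\le1$ and $p_k\le2b_{ik}+3$, so
$$
|\dot w_i|\le a\sum_{k\ne i}w_k(2\xi+4b_{ik}),\qquad|\langle X-\mu_i^*,u\rangle|\le\xi .
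$$
By (4) with $b=b_{ik}$, the term with index $k$ contributes at most
$$
a\frac{\pi_i\pi_k}\kappa e^{-b^2/2}\,\mathbb E[(2\xi+6b)(\xi+b)]\le16\,a\frac{\pi_i\pi_k}\kappa b^2e^{-b^2/2}.
$$
The function $b^2e^{-b^2/2}$ decreases on $[\delta,\infty)$. Summing all contributions proves (12). ∎

### A.3 Proof of Lemma 7

Let $\phi$ be the standard Gaussian density and let $p_\mu(x)=\sum_k\pi_k\phi(x-\mu_k)$. By Cauchy–Schwarz,
$$
q_{ij}=\pi_i\int\frac{\phi(x-\mu_i)\phi(x-\mu_j^*)}{p_\mu(x)}\,dx\int p_\mu(x)\,dx\ge\pi_i\Big(\int\sqrt{\phi(x-\mu_i)\phi(x-\mu_j^*)}\,dx\Big)^2 .
$$
The right side equals $\pi_ie^{-\|\mu_i-\mu_j^*\|^2/4}$.

For a unit vector $u$, Cauchy–Schwarz also gives $\langle m_{ij},u\rangle^2\le\mathbb E_jw_i^2\le q_{ij}$. Finally, put $m=m_{ij}/q_{ij}$. Jensen's inequality for the measure with density $w_i/q_{ij}$ gives
$$
e^{\|m\|^2}\le q_{ij}^{-1}\,\mathbb E_j[w_ie^{\langle z,m\rangle}]\le q_{ij}^{-1}e^{\|m\|^2/2}.
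$$
Hence $\|m\|^2\le2\log(1/q_{ij})$. ∎

## Appendix B. Proof of Lemma 8

We treat the two points $\nu=\bar X$ and $\nu=\mu^1$ together. Each has the form
$$
\nu_i=\frac{\sum_\ell\omega_{\ell i}X_\ell}{\sum_\ell\omega_{\ell i}},\qquad\omega_{\ell i}=1\{y_\ell=i\}\quad\text{or}\quad\omega_{\ell i}=w_i(X_\ell;\mu^0).
$$
In both cases $\omega_{\ell i}$ depends only on $(y_\ell,z_\ell)$. For $S\subset[n]$, let $\nu^S$ be given by the same formula with the indices in $S$ omitted, and set $\nu_i^S=0$ if its denominator vanishes. Define
$$
\xi_\ell=\max_i|\langle z_\ell,\operatorname{dir}(\mu_i^0-\mu_{y_\ell}^0)\rangle|,\qquad\xi_\ell^S=\max_i|\langle z_\ell,\operatorname{dir}(\nu_i^S-\nu_{y_\ell}^S)\rangle| .
$$

### B.1 Concentration

We impose eight events, each of which fails with probability at most $\eta/10$. We use two standard facts about nets [17, Chapter 4]. The unit sphere has a subset of size at most $5^d$ over which $\|x\|\le2\max_u\langle x,u\rangle$ for all $x$. It also has a subset of size at most $9^d$ over which $\|A\|_{\rm op}\le2\max_u|u^TAu|$ for all symmetric $A$.

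**Part (a).** Chernoff's bound gives $\mathbb P(n_i<n\pi_i/2)\le e^{-n\pi_i/8}\le\eta/(10M)$. For a unit vector $u$ and $\lambda\in[0,1]$,
$$
\mathbb E\exp(\lambda1\{y=i\}\langle z,u\rangle)=1+\pi_i(e^{\lambda^2/2}-1)\le e^{\pi_i\lambda^2}.
$$
Since $w_i(X;\mu^*)(X-\mu_i^*)=\mathbb E[1\{y=i\}z\mid X]$, Jensen's inequality gives the same bound for this vector. Take $\lambda=\sqrt{D/(n\pi_i)}$. Chernoff's bound and a union bound over $i$ and the first net prove (a).

**The initial assignment.** Let $m_i=\sum_\ell|\omega_{\ell i}-1\{y_\ell=i\}|$. This is zero when $\nu=\bar X$. When $\nu=\mu^1$, it is a sum of independent variables in $[0,1]$, with mean at most $2\gamma n\pi_i$ by (5). Hence $\mathbb Ee^{m_i}\le e^{4\gamma n\pi_i}$, and we may assume that
$$
m_i\le4\gamma n\pi_i+CD\qquad\text{for all }i. \tag{13}
$$

**Sums over subsets.** Suppose that random variables $Q_S$, indexed by $S\subset[n]$, satisfy $\mathbb Ee^{Q_S/4}\le e^{\theta|S|}$. Then
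$$
\mathbb E\sum_Se^{Q_S/4-2\theta|S|}\le(1+e^{-\theta})^n\le\exp(ne^{-\theta}).
$$
By Markov's inequality, with probability at least $1-\eta'$,
$$
Q_S\le8\theta|S|+4ne^{-\theta}+4\log(1/\eta')\qquad\text{for all }S. \tag{14}
$$
For any $M$ fixed unit vectors $f_i$, we have $\mathbb E\exp(\frac14\max_i\langle z,f_i\rangle^2)\le\sqrt2M\le e^\theta$. So (14) applies to each of
$$
\sum_{\ell\in S}\langle z_\ell,u\rangle^2,\qquad\sum_{\ell\in S}\xi_\ell^2,\qquad\sum_{\ell\in S}(\xi_\ell^S)^2 .
$$
For the second sum, condition on the labels. For the third, condition also on the observations outside $S$, which determine $\nu^S$.

Apply (14) to the first sum for every $u$ in the second net, with $\eta'=\eta/(10\cdot9^d)$. This proves (b) for $v\in\{0,1\}^n$. The inequality in (b) is affine in $v$, so it extends to $[0,1]^n$. In the same way, for all $v\in[0,1]^n$, all $S$, and both choices of $\nu$,
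$$
\sum_\ell v_\ell\xi_\ell^2\le C\Big(H+\theta\sum_\ell v_\ell\Big),\qquad\sum_{\ell\in S}(\xi_\ell^S)^2\le C(H+\theta|S|). \tag{15}
$$
The rest of the proof is deterministic.

### B.2 Accuracy and stability of $\nu$

We show that
$$
\|\nu_i-\mu_i^*\|\le\frac{R_i}{20}\ \text{ for all }i,\qquad\|\nu-\nu^S\|_R\le\frac1{20}\ \text{ whenever }|S|\le2H. \tag{16}
$$
We first record two bounds. If $|\alpha_\ell|\le1$ and $m=\sum_\ell|\alpha_\ell|$, then (b) and Cauchy–Schwarz give
$$
\Big\|\sum_\ell\alpha_\ell z_\ell\Big\|^2\le Cm(H+R^2m). \tag{17}
$$
Also, for all $\ell$ and $i$,
$$
\omega_{\ell i}\frac{R_{iy_\ell}}{R_i}\le\omega_{\ell i}1\{y_\ell\ne i\}\Big(9+\frac{4\xi_\ell^2}{R^2}\Big)+\kappa e^{-\theta}. \tag{18}
$$
The left side of (18) vanishes unless $\nu=\mu^1$ and $j:=y_\ell\ne i$. In that case, let $b=b_{ij}$ be computed at $\mu^0$. By (3), $R_{ij}/R_i\le1+4b/R$.

- If $b\le\max\{2\xi_\ell,R\}$, then $1+4b/R\le5+8\xi_\ell/R\le9+4\xi_\ell^2/R^2$.
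- Otherwise (2) gives $\omega_{\ell i}\le\kappa^{-1}e^{-b^2}$. The left side of (18) is then at most $5\kappa^{-1}(b/R)e^{-b^2}\le5\kappa^{-1}e^{-R^2}\le\kappa e^{-\theta}$.

This proves (18).

**Accuracy.** By (a) and (13), $\Omega_i:=\sum_\ell\omega_{\ell i}\ge n\pi_i/4$. Write
$$
\Omega_i(\nu_i-\mu_i^*)=\sum_{\ell:y_\ell=i}z_\ell+\sum_\ell(\omega_{\ell i}-1\{y_\ell=i\})z_\ell+\sum_\ell\omega_{\ell i}(\mu_{y_\ell}^*-\mu_i^*).
$$
The first sum has norm at most $C\sqrt{n\pi_iD}$ by (a). The second has norm at most $CR(m_i+H)$ by (17). The third has norm at most $CR_i(m_i+H)$ by (18) and (15). With (13), we obtain
$$
\frac{\|\nu_i-\mu_i^*\|}{R_i}\le C\Big(\sqrt{D/N}+\gamma+H/N\Big)\le\frac1{20}.
$$

**Stability.** Let $|S|\le2H$. Then $\Omega_i^S:=\sum_{\ell\notin S}\omega_{\ell i}\ge N/8$, and
$$
\Omega_i^S(\nu_i-\nu_i^S)=\sum_{\ell\in S}\omega_{\ell i}z_\ell+\sum_{\ell\in S}\omega_{\ell i}(\mu_{y_\ell}^*-\nu_i).
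$$
View each of the two sums as an $M$-tuple indexed by $i$. Since $\sum_i\sum_{\ell\in S}\omega_{\ell i}=|S|\le2H$, the bound (17) shows that the first has $\|\cdot\|_R$-norm at most $CH$. By the accuracy bound, (18) and (15), the second has $\|\cdot\|_R$-norm at most
$$
\sum_i\sum_{\ell\in S}\omega_{\ell i}\Big(\frac{R_{iy_\ell}}{R_i}+1\Big)\le\sum_{\ell\in S}\Big(10+\frac{4\xi_\ell^2}{R^2}\Big)+nM\kappa e^{-\theta}\le CH .
$$
Hence $\|\nu-\nu^S\|_R\le CH/N\le1/20$. This completes the proof of (16).

### B.3 The misassignment loss

Let $\mu\in\mathcal B(\nu)$. By (16), $\|\mu_i-\mu_i^*\|\le R_i/10$ for all $i$. For $j=y_\ell$ and $i\ne j$, it follows that
$$
w_{\ell i}\le\frac{w_{\ell i}}{w_{\ell j}}\le\kappa^{-1}\exp\big(\langle z_\ell,\mu_i-\mu_j\rangle-0.4R_{ij}^2\big).
$$
Call the pair $(\ell,i)$ *bad* if $\langle z_\ell,\mu_i-\mu_j\rangle>R_{ij}^2/4$. The pairs that are not bad contribute to $\mathcal L(\mu)$ at most
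$$
nM\kappa^{-1}R^2e^{-0.15R^2}\le ne^{-\theta}\le H .
$$

Let $B$ be the set of indices $\ell$ that belong to a bad pair. For $\ell\in B$, let $i(\ell)$ maximize $R_{iy_\ell}$ among its bad pairs. For $S\subset B$, put $A_S=\sum_{\ell\in S}R_{i(\ell)y_\ell}^2$. The weights of each observation sum to one, so $\mathcal L(\mu)\le A_B+H$.

Take $S\subset B$ with $|S|\le2H$, and put $\Delta=\mu-\nu^S$. By (16), $\|\Delta\|_R\le1/10$ and $\|\nu_i^S-\nu_j^S\|\le1.2R_{ij}$. For $\ell\in S$, $i=i(\ell)$ and $j=y_\ell$, divide the inequality defining a bad pair by $R_{ij}\ge\max\{R_i,R_j\}$. This gives
$$
\frac{R_{ij}}4\le1.2\,\xi_\ell^S+\frac{|\langle z_\ell,\Delta_i\rangle|}{R_i}+\frac{|\langle z_\ell,\Delta_j\rangle|}{R_j}.
$$
Square and sum over $S$. By (15) and (b),
$$
A_S\le C\sum_{\ell\in S}(\xi_\ell^S)^2+C\sum_k\sum_{\ell\in S}\frac{\langle z_\ell,\Delta_k\rangle^2}{R_k^2}\le C_*(H+\theta|S|),
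$$
where $C_*$ is a universal constant that does not depend on $\varepsilon$.

We now fix $\varepsilon=\min\{0.1,\,1/(2C_*)\}$. Since $\theta|S|=\varepsilon R^2|S|\le\varepsilon A_S$, we obtain
$$
A_S\le2C_*H,\qquad|S|\le\frac{2C_*H}{R^2}\le H .
$$
Because $H\ge1$, the interval $(H,2H]$ contains an integer. We have just shown that $B$ has no subset of that size, so $|B|\le H$. We may therefore take $S=B$, which gives $\mathcal L(\mu)\le(2C_*+1)H$. This proves (c). ∎
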